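\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Growth-sensitivity of ambiguous\\ context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A language is growth-sensitive if forbidding any of its factors lowers its
exponential growth rate. Ceccherini-Silberstein and Woess proved this property
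for languages with an ergodic, non-linear and unambiguous context-free grammar.
Their method counts derivations, so it does not reach the number of words in an
inherently ambiguous language. We show that unambiguity is not needed. More
generally, for an arbitrary context-free grammar and arbitrary letter weights,
we characterise the finite sets of factors which occur with positive density
outside a sublanguage of smaller growth rate. The only obstruction is a
variable whose pumps attain the full growth rate while writing nothing on any
side where one of the factors could appear. For ergodic non-linear grammars we
also bound the loss of growth from below. We conclude with applications to
random words and to quotients of monoids.
\end{abstract}

\maketitle

\section{Introduction}

The exponential growth rate of a formal language measures the capacity of a
constrained channel, the entropy of a subshift or the growth of a group,
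depending on what the words encode. In each of these settings one needs to know
whether an additional local constraint has an exponential cost. Given a
language $L$ and a factor $f$ of one of its words, is the growth rate of the
words avoiding $f$ strictly smaller than that of $L$? If the answer is positive
for every $f$, the language is called \emph{growth-sensitive}.

The classical case is that of strongly connected finite automata, where
Perron--Frobenius theory applies, see~\cite[\S 4.4]{LM95} and~\cite{CMS03}.
Grigorchuk and de la Harpe~\cite{GH97} connected the property with the strict
decrease of growth in quotients of groups, which led to the study of larger
classes of languages. Ceccherini-Silberstein and Woess~\cite{CW02} proved that
a context-free language is growth-sensitive if it has an unambiguous non-linear
grammar which is \emph{ergodic}, i.e.~has a strongly connected dependency graph.
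They also allowed additional regular components~\cite{CW02,CW03}.
Ceccherini-Silberstein~\cite{Cec07} later treated unambiguous ergodic linear
grammars, and Huss, Sava and Woess~\cite{HSW10} obtained a counterpart for a
class of infinite deterministic automata.

For grammars, these proofs rest on the algebraic system satisfied by the
generating functions and on its singularity analysis, cf.~\cite{Drm97}. The
system enumerates derivation trees. Accordingly, unambiguity can be dropped
in~\cite{CW02} only if each word is counted as many times as it has derivations.
To our knowledge, the problem for the ordinary growth rate has remained open.
For automata, ambiguity is removed by determinisation. For grammars it may be
inherent, and then the generating function of the words need not even be
algebraic~\cite{Fla87}. Moreover, words and derivations can respond differently
to a forbidden factor, as our running example will show.

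We solve this problem, and our main result needs neither unambiguity nor
ergodicity. For every context-free grammar we give a necessary and sufficient
condition under which the words with few occurrences of given factors are
exponentially rare. It follows that every ergodic non-linear grammar generates
a growth-sensitive language.

Two counting arguments replace the algebraic system. The first inserts
recognisable patterns at a sparse set of places. This idea comes from the
pattern theorems for self-avoiding walks, maps and lattice
clusters~\cite{Kes63,BGR92,Mad99}. It is not enough when the factor can be
produced on only one side of a variable, since half of each insertion then
leaves no trace. For that case we prove an inequality of Kraft--McMillan type,
using the power trick of Karush~\cite{Kar61}, and combine it with the divergence
of the harmonic series.

The notation is fixed in \S~\ref{sec:setting} and the theorems are stated in
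\S~\ref{sec:main}. Four applications follow in \S~\ref{sec:applications}. The
appendices contain the counting lemmas and the proofs of the theorems.

\section{Counting words of ambiguous grammars}
\label{sec:setting}

\subsection{Grammars and their components.}
We consider a context-free grammar with a finite set of variables $V$, a finite
alphabet $\Sigma$ and a start variable $S$, see~\cite{HU79}. The empty word is
denoted by $\eps$. Rules of the form $A\to\eps$ and $A\to A'$ are allowed. We
write $L_A=\{w\in\Sigma^*: A\der w\}$ and $L=L_S$. The grammar is always assumed
to be \emph{reduced}, meaning that every variable appears in a derivation of a
word of $L$. We also assume that $L$ is infinite.

\begin{definition}[Components]
The \emph{dependency graph} has an arc from $A$ to $A'$ whenever $A'$ appears on
the right-hand side of a rule for $A$. Its strongly connected components are
called \emph{components}. A component $\cC$ is \emph{branching} if some rule for
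a variable of $\cC$ has at least two occurrences of variables of $\cC$ on its
right-hand side, and \emph{linear} otherwise. A grammar with a single component
is \emph{ergodic}. It is called \emph{non-linear} or \emph{linear} according to
whether this component is branching or not.
\end{definition}

\begin{example}
\label{ex:running}
Over the alphabet $\{a,b,\bar a,\bar b,\#\}$, take the ergodic linear grammar
\begin{equation}
\label{eq:running}
    S\to aS \mid bS \mid aS\bar a \mid bS\bar b \mid \# \, .
\end{equation}
It generates the words $u\#v$ where $u\in\{a,b\}^*$ and $v$ is a barred copy of
a reversed subsequence of $u$. Such a word has one derivation for each embedding
of the subsequence, so the ambiguity is exponential.
\end{example}

\subsection{Weights and marked occurrences.}
Each letter $x$ carries a weight $\pi(x)>0$, and the weight $\pi(w)$ of a word
is the product of the weights of its letters. Plain counting corresponds to
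$\pi\equiv1$. The \emph{growth rate} of a language $X$ is
\[
    \gamma(X)=\limsup_{n\to\infty}
    \Big(\sum_{w\in X,\ |w|=n}\pi(w)\Big)^{1/n} .
\]
Every word is counted once. The growth rate is zero exactly for finite
languages. Throughout, we put $\gamma=\gamma(L)$ and $\rho=1/\gamma$.

Let $F$ be a finite non-empty set of non-empty words. An \emph{occurrence} in
$w$ is a position at which a factor of $w$ belonging to $F$ begins, and $|w|_F$
is the number of occurrences. We set
\[
    X^F=\{w\in X: |w|_F=0\}
    \quad\text{and}\quad
    X^{F,\delta}=\{w\in X: |w|_F\le\delta|w|\} .
\]
When $F=\{f\}$ we write $f$ in place of $F$.

\begin{definition}[Essential sets]
The set $F$ is \emph{essential} for $L$ if $\gamma(L^{F,\delta})<\gamma$ for
some $\delta>0$.
\end{definition}

If $F$ is essential, then in particular $\gamma(L^F)<\gamma$. To work with this
notion we mark occurrences by a second variable. With the convention $0^0=1$,
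let
\[
    X(z,t)=\sum_{w\in X}\pi(w)\,z^{|w|}\,t^{|w|_F}.
\]
We call $X$ \emph{thin} if $X(z,t)<\infty$ for some $z>\rho$ and some
$t\in(0,1]$.

\begin{proposition}
\label{prop:thin}
A language $X$ with $\gamma(X)\le\gamma$ is thin if and only if
$\gamma(X^{F,\delta})<\gamma$ for some $\delta>0$. In particular, $F$ is
essential if and only if $L$ is thin.
\end{proposition}

\section{Sensitivity as a property of pumps}
\label{sec:main}

A \emph{pump} of a variable $A$ is a pair of words $(u,v)$ over $\Sigma$ such
that $A\der uAv$. The pair $(\eps,\eps)$ is always a pump. Our criterion records
on which sides of a variable the factors from $F$ can be produced. The proofs of
Proposition~\ref{prop:thin} and of the statements in this section are given in
the appendices.

\begin{definition}[Marked sides and silent pumps]
A variable $A$ is \emph{left-marked} if it has a pump $(u,v)$ with $|u|_F>0$,
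and \emph{right-marked} if it has a pump with $|v|_F>0$. A pump $(u,v)$ of $A$
is \emph{silent} if it is empty on every marked side, that is, $u=\eps$ if $A$
is left-marked and $v=\eps$ if $A$ is right-marked. We put
\[
    Q_A=\{uv:\ (u,v)\text{ is a silent pump of }A\}.
\]
\end{definition}

Silence is much more restrictive than avoiding $F$. A silent pump may not write
any letter at all on a marked side.

\begin{theorem}
\label{thm:main}
For every context-free grammar, all letter weights and every $F$ as above, the
following assertions are equivalent:
\begin{enumerate}
    \item $F$ is not essential for $L$;
    \item for some constant $C$, the language $\{w\in L:|w|_F\le C\}$ has growth
        rate $\gamma$;
    \item some variable $A$ satisfies $\gamma(Q_A)=\gamma$.
\end{enumerate}
\end{theorem}

In an ergodic non-linear grammar, a factor of any word of $L$ marks both sides
of every variable. All the languages $Q_A$ then reduce to $\{\eps\}$, and the
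theorem gives growth-sensitivity. In this case we obtain an estimate as well.

\begin{theorem}
\label{thm:nonlinear}
Let $L$ be generated by an ergodic non-linear grammar, possibly ambiguous. There
is a constant $c\in(0,1)$, depending only on the grammar and the weights, such
that every non-empty factor $f$ of a word of $L$ satisfies
\[
    \gamma(L^{f})\le\gamma(L^{f,\delta})\le 2^{-\delta}\gamma(L),
    \qquad\text{where }\delta=c^{|f|}.
\]
In particular, $L$ is growth-sensitive.
\end{theorem}

The exponential dependence on $|f|$ cannot be avoided, since a typical long
binary word contains $f$ with density close to $2^{-|f|}$.

For linear grammars the two sides may behave differently, and the obstruction is
a regular language.

\begin{theorem}
\label{thm:linear}
Let $L$ be generated by an ergodic linear grammar, possibly ambiguous.
\begin{enumerate}
    \item If both sides of $S$ are marked, then $F$ is essential.
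    \item If exactly one side is marked, then the languages $Q_A$ are regular,
        and $F$ is essential if and only if all of them have growth rate smaller
        than $\gamma$.
    \item If no side is marked, then $|w|_F$ is bounded on $L$ and $F$ is not
        essential.
\end{enumerate}
In particular, if no variable has a pump with exactly one empty side, then $F$
is essential whenever $|w|_F$ is unbounded on $L$.
\end{theorem}

Convergence of the generating function at its radius is a hypothesis used
in~\cite{CW03}. When it is imposed on the series counting words, all linear
components can be disregarded.

\begin{theorem}
\label{thm:convergent}
Suppose that $L(\rho,1)<\infty$, and that every branching component has a
variable generating a word $w$ with $|w|_F>0$. Then $F$ is essential for $L$.
\end{theorem}

We now apply the criterion to grammar~\eqref{eq:running}. Give weight $y>0$ to
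$\bar a$ and $\bar b$, and weight one to the other letters. A non-empty word $f$
over $\{a,b\}$ marks the left side only. Here $Q_S=\{\eps\}$, so $f$ is
essential for every $y$.

A non-empty word $f$ over $\{\bar a,\bar b\}$ marks the right side only, and now
$Q_S=\{a,b\}^*$ has growth rate $2$. If $y\le1$, the words of $L$ of length $n$
have total weight at most $n2^{n-1}$, whence $\gamma=2$. On the other hand,
greedy matching shows that a given binary word of length $m$ is a subsequence of
at least half of the binary words of length $2m$, cf.~\cite{CS75}. Hence
$\gamma\ge2y^{1/3}$. Thus $f$ is essential if and only if $y>1$.

In contrast, the derivations have generating function $z/(1-2z-2yz^2)$.
Forbidding $\bar a$ changes it to $z/(1-2z-yz^2)$, which lowers their growth
rate for every $y$. So for $y\le1$ the derivations are sensitive to $\bar a$,
while the words are not.

\section{Applications}
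\label{sec:applications}

We first exhibit languages that are covered by our theorems and have no
unambiguous grammar. Then we draw two consequences and discuss the effectiveness
of the criterion.

\subsection{Inherently ambiguous languages.}
Take a reduced grammar for an inherently ambiguous language
$X\subseteq\Sigma^*$, for instance $\{a^ib^jc^k: i=j\text{ or }j=k\}$. Introduce
two new letters $[$ and $]$, and add the rule $A\to[SS]$ for every variable $A$.
The new grammar is ergodic and non-linear, so its language $L$ is
growth-sensitive by Theorem~\ref{thm:nonlinear}. We have $L\cap\Sigma^*=X$.
Intersection with a regular language preserves unambiguity, and therefore $L$ is
inherently ambiguous.

\subsection{Factors of random words.}
Let $W_n$ be a random word of length $n$ in $L$, chosen with probability
proportional to its weight.

\begin{corollary}
In the setting of Theorem~\ref{thm:nonlinear},
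\[
    \mathbb P\big(|W_n|_f\le\delta n\big)\le2^{-\delta n+o(n)}
\]
as $n\to\infty$ through the lengths of words of $L$.
\end{corollary}

\begin{proof}
Let $a_n$ be the total weight of the words of length $n$ in $L$. Fix a
derivation $S\der x_1Sx_2Sx_3$, and let $r$ and $p$ be the length and the weight
of $x_1x_2x_3$. Substituting words of given lengths for the two variables is
injective, so $a_{m+n+r}\ge p\,a_ma_n$. Thus the sequence $(p\,a_{n-r})_{n\ge r}$
is supermultiplicative. By Fekete's lemma, $a_n^{1/n}\to\gamma$ along the
indices with $a_n>0$. It remains to divide the bound of
Theorem~\ref{thm:nonlinear} by $a_n$.
\end{proof}

\subsection{Quotients of monoids and groups.}
The following argument is the link between languages and groups considered
in~\cite{GH97}. Let $M$ be a monoid generated by $\Sigma$, and let $L$ consist of
the shortlex least representatives of its elements. With unit weights,
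$\gamma(L)$ is the growth rate of $M$. The corresponding language $L'$ of a
proper quotient of $M$ is a proper subset of $L$ which is closed under taking
factors. Any $f\in L\setminus L'$ thus satisfies $L'\subseteq L^f$.
Consequently, if $L$ has an ergodic non-linear grammar, then every proper
quotient of $M$ has a strictly smaller growth rate with respect to $\Sigma$. The
grammar need not be unambiguous.

\subsection{Effectiveness of the criterion.}
Whether a side of a variable is marked can be decided by intersecting a
context-free language with a regular one. The comparison of growth rates in
Theorem~\ref{thm:main}, however, cannot in general be replaced by a decidable
condition.

Indeed, given a context-free language $X\subseteq\{a,b\}^*$, take unit weights
and put
\[
    L=(X\#)^*\cup\{c,d,e\}^*,\qquad F=\{c\}.
\]
Then $\gamma=3$. If $X=\{a,b\}^*$, the language $(X\#)^*$ has growth rate $3$
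and $F$ is not essential. If $X$ omits a word $w$, then $(X\#)^*$ avoids
$\#w\#$. Its growth rate is smaller than $3$, and $F$ is essential. Since
universality of context-free languages is undecidable~\cite{HU79}, so is the
property of being essential.

\appendix

\section{Counting lemmas}
\label{app:lemmas}

We write $\omega(w)=\pi(w)\rho^{|w|}$, and $\omega(X)$ for the sum of $\omega$
over a set $X$. Let $\lambda$ be the greatest length of a word of $F$, and let
$K\ge2$ bound the lengths of the right-hand sides of the rules. As the grammar is
reduced, each variable $A$ satisfies $xL_Ay\subseteq L$ for some words $x,y$.
Hence $\gamma(L_A)\le\gamma$, that is,
\begin{equation}
\label{eq:subexp}
    \omega\big(\{w\in L_A:|w|\le n\}\big)\le e^{o(n)}.
\end{equation}

\subsection{Thin sets.}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Suppose that $X(z,t)<\infty$ with $z>\rho$ and $0<t\le1$. The words of length $n$
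in $X^{F,\delta}$ have total $\pi$-weight at most $X(z,t)(zt^{\delta})^{-n}$, and
$zt^\delta>\rho$ for small $\delta$. Conversely, if
$\gamma(X^{F,\delta})<\gamma$, then
\[
    X(z,\tfrac12)\le X^{F,\delta}(z,1)+X(2^{-\delta}z,1),
\]
and both terms are finite for $z$ slightly larger than $\rho$.
\end{proof}

We extend the notation to pairs of words. A pair $(u,v)$ has length $|u|+|v|$,
weight $\pi(uv)$ and $|u|_F+|v|_F$ occurrences. This defines $\omega$, the series
$X(z,t)$ and thinness for sets of pairs. Pairs are multiplied and applied to
words by nesting:
\[
    (u,v)(u',v')=(uu',v'v),\qquad (u,v)\cdot w=uwv.
\]
Concatenation does not destroy occurrences. So, for $t\le1$, the series of a
product of sets is at most the product of their series. Since all these series
are monotone in $z$ and $t$, thin sets are closed under subsets, finite unions
and finite products. Every language of growth rate smaller than $\gamma$ is thin.

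For a component $\cC$, let $B_\cC$ be the union of $\Sigma$ and of the languages
$L_A$, where $A$ ranges over the variables outside $\cC$ which are reachable from
$\cC$. Any two variables $A,A'\in\cC$ satisfy $A\der uA'v$ for some words $u,v$.
Therefore a pump of one of them extends to a pump of the other, and all variables
of $\cC$ have the same marked sides. We call these the marked sides of $\cC$.

\subsection{Components marked on both sides.}
Let $\cC$ be marked on both sides. Composing two pumps, we obtain for each
$A\in\cC$ a pump $(u_A,v_A)$ with an occurrence in $u_A$ and an occurrence in
$v_A$. We distinguish one occurrence in each of these words. Let
$\Lambda\ge\lambda$ bound all the lengths $|u_A|$ and $|v_A|$.

Fix $A_0\in\cC$, and fix one derivation tree for each $w\in L_{A_0}$. The nodes
labelled by variables of $\cC$ form a subtree containing the root. Call such a
node a \emph{fork} if at least two of its children have non-empty yields.

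Consider those children of the nodes of this subtree which lie outside it and
have non-empty yields. They split $w$ into $N(w)$ factors from $B_\cC$. Every
node has at most $K$ children, so
\begin{equation}
\label{eq:forks}
    N(w)\le1+K\cdot\#\{\text{forks of }w\}.
\end{equation}
The yields of the forks occupy non-empty intervals of $w$. Two such intervals are
disjoint or strictly nested, because a proper descendant of a fork misses the
non-empty yield of one of its children.

\begin{lemma}
\label{lem:insertion}
Put $\kappa=\min\{1,\min_{x\in\Sigma}\omega(x)\}$ and
$H=2(2|V|+1)^5\kappa^{-2}$. Let $0<\eta\le1$ and $\delta=\eta H^{-\Lambda}$. The
set $X$ of words $w\in L_{A_0}^{F,\delta}$ with at least $\eta|w|$ forks
satisfies $\gamma(X)\le2^{-\delta}\gamma$.
\end{lemma}

\begin{proof}
Let $X_n$ be the set of words of length $n$ in $X$, where $n$ is large, and let
$k=\lfloor\delta n\rfloor$. Given $w\in X_n$, choose a set of $k$ forks. The
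number of choices is at least $(\eta n/k)^k\ge H^{\Lambda k}$. At each chosen
fork, with label $A$, insert the derivation $A\der u_AAv_A$. The resulting word
$w'$ belongs to $L_{A_0}$ and satisfies
\[
    |w'|\le n+2\Lambda k,\qquad \omega(w')\ge\kappa^{2\Lambda k}\omega(w).
\]
A factor of $w'$ belonging to $F$ either meets one of the $2k$ inserted words, or
comes from a factor of $w$. Hence
\[
    |w'|_F\le\delta n+2k(\Lambda+\lambda)\le5\Lambda k+1.
\]

We bound the number of ways in which a given $w'$ arises. Label the distinguished
occurrence of each inserted word with its variable and its side, and leave the
other occurrences in $w'$ blank. There are at most $(2|V|+1)^{5\Lambda k+1}$ such
labellings. A labelling locates all the inserted words, and deleting them
restores $w$. It also gives the multisets of left and right endpoints of the
chosen intervals of $w$. As the intervals are non-empty and pairwise nested or
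disjoint, they are recovered from their endpoints by matching brackets. Distinct
forks have distinct intervals, so the chosen set of forks is determined as well.

Summing over $w$ and the choices of forks, and using~\eqref{eq:subexp}, we get
\[
    H^{\Lambda k}\kappa^{2\Lambda k}\,\omega(X_n)
    \le(2|V|+1)^{5\Lambda k+1}e^{o(n)}.
\]
By the definition of $H$, this gives
$\omega(X_n)\le2^{-\Lambda k}e^{o(n)}\le2^{-\delta n}e^{o(n)}$.
\end{proof}

\begin{lemma}
\label{lem:two-sided}
If $\cC$ is marked on both sides and $B_\cC$ is thin, then $L_{A_0}$ is thin for
every $A_0\in\cC$.
\end{lemma}

\begin{proof}
Choose $z_0>\rho$ and $t_0\in(0,1]$ with $\beta=B_\cC(z_0,t_0)<\infty$, and put
$q=\rho/z_0<1$. Take $\eta\in(0,1]$ so small that
$q\,t_0^{-\eta}(1+\beta)^{K\eta}<1$, and let $\delta\le\eta$ be as in
Lemma~\ref{lem:insertion}.

By~\eqref{eq:forks}, a word of length $n$ with fewer than $\eta n$ forks is a
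product of at most $K\eta n+1$ words of $B_\cC$. Those among these words which
have at most $\delta n$ occurrences thus have total $\omega$-weight at most
\[
    q^n\,t_0^{-\delta n}\sum_{N\le K\eta n+1}\beta^N
    \le q^n\,t_0^{-\eta n}(1+\beta)^{K\eta n+1},
\]
which decays exponentially. Lemma~\ref{lem:insertion} covers the other words of
$L_{A_0}^{F,\delta}$. So $\gamma(L_{A_0}^{F,\delta})<\gamma$, and
Proposition~\ref{prop:thin} applies.
\end{proof}

\subsection{Linear components.}
Let $\cC$ be a linear component. For $A,A'\in\cC$, a \emph{step} from $A$ to $A'$
is a pair $(u,v)$ such that $\alpha\der u$ and $\alpha'\der v$ for some rule
$A\to\alpha A'\alpha'$. Let $\cT$ be the set of all steps. Let $\cP_{AA'}$ be the
set of products of steps along walks from $A$ to $A'$, the empty walk included
when $A=A'$, and let $\cP$ be the union of these sets. Then $\cP_{AA}$ is the set
of pumps of $A$. Finally, let $E$ be the set of words derived from those
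right-hand sides of rules for variables of $\cC$ which contain no variable of
$\cC$.

Steps and words of $E$ are made of at most $K$ words of $B_\cC$. So $\cT$ and $E$
are thin whenever $B_\cC$ is. Moreover, $L_A\subseteq\cP\cdot E$ for $A\in\cC$.
Therefore
\begin{equation}
\label{eq:reduction}
    B_\cC\text{ and }\cP\text{ are thin}
    \quad\Longrightarrow\quad
    L_A\text{ is thin for all }A\in\cC.
\end{equation}

The next lemma is a finite-size criterion, of the kind familiar from percolation
theory. It turns a weak summability condition into exponential decay.

\begin{lemma}
\label{lem:cutting}
Let $\ell(u,v)$ be either $|u|$ or $|u|+|v|$, and let
$\cP_m=\{p\in\cP:\ell(p)=m\}$. Suppose that the series of $\cT$ and of every
$\cP_m$ converge at a point $(z_0,t_0)$ with $z_0>\rho$ and $0<t_0\le1$. If
\begin{equation}
\label{eq:harmonic}
    \sum_{m\ge0}\frac{\cP_m(\rho,0)}{m+1}<\infty,
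\end{equation}
then $\cP$ is thin.
\end{lemma}

\begin{proof}
Fix an integer $M\ge1$. Read the steps of a walk in order, and close a block each
time the value of $\ell$ accumulated since the previous block reaches or exceeds
$M$. A block is the product of an element of $\cP_j$, for some $j<M$, and of a
step from the set $\cT_{\ge M-j}$ of steps with $\ell\ge M-j$. The part left after
the last block has $\ell<M$. Thus, for $t\le1$,
\begin{equation}
\label{eq:blocks}
    \cP(z,t)\le\sum_{k\ge0}\Theta_M(z,t)^k\sum_{j<M}\cP_j(z,t),
    \qquad
    \Theta_M(z,t)=\sum_{j<M}\cP_j(z,t)\,\cT_{\ge M-j}(z,t).
\end{equation}
Put $q=\rho/z_0$. A step with $\ell\ge i$ has length at least $i$, so
$\cT_{\ge i}(\rho,0)\le q^i\,\cT(z_0,t_0)$. Exchanging the summations, we find
\[
    \sum_{M\ge1}\frac{\Theta_M(\rho,0)}{M}
    \le\cT(z_0,t_0)\,\frac{q}{1-q}\sum_{j\ge0}\frac{\cP_j(\rho,0)}{j+1}<\infty.
\]
The harmonic series diverges, and hence $\Theta_M(\rho,0)<1$ for some $M$.

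This $\Theta_M$ is a power series with non-negative coefficients which converges
at $(z_0,t_0)$. It is therefore continuous on $[0,z_0]\times[0,t_0]$, and stays
below one at some point of this rectangle with $z>\rho$ and $t>0$. At that point
the bound~\eqref{eq:blocks} is finite.
\end{proof}

Let $w(m,n)$ be the total $\omega$-weight of the pairs $(u,v)\in\cP$ with
$|u|=m$, $|v|=n$ and no occurrences. If only the left side is marked, occurrences
do not show where the right side should be cut. We get round this by prescribing
$n$ as a function of $m$.

\begin{lemma}
\label{lem:kraft}
If $\cC$ is left-marked, then $\sum_{m\ge0}\sup_n w(m,n)<\infty$.
\end{lemma}

\begin{proof}
Fix $A,A'\in\cC$, an integer $M$ and a function
$\nu\colon\{0,\dots,M\}\to\mathbb Z_{\ge0}$. Let $Y$ be the finite set of pairs
$(u,v)\in\cP_{AA'}$ with no occurrences, $|u|\le M$ and $|v|=\nu(|u|)$. There are
finitely many choices of $A$ and $A'$, so it suffices to bound $\omega(Y)$
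independently of $M$ and $\nu$.

Since $\cC$ is left-marked, there is a derivation $A'\der xAy$ with $|x|_F>0$.
Distinguish one occurrence in $x$, and fix $e\in L_A$. To a sequence
$(u_1,v_1),\dots,(u_k,v_k)$ of elements of $Y$ we assign the word
\[
    s=u_1x\,u_2x\cdots u_kx\;e\;yv_k\cdots yv_2\,yv_1\in L_A .
\]
The words $u_i$ and $v_i$ have no occurrences of their own. So every occurrence
in $s$ lies in a displayed copy of $x$, $y$ or $e$, or among the last $\lambda$
positions of some $u_i$ or $v_i$. Hence $|s|_F\le rk+|e|$, where
$r=|xy|+2\lambda$.

The positions of the $k$ distinguished occurrences determine the lengths $|u_i|$.
Through $\nu$ they also determine the lengths $|v_i|$, and so, together with $s$,
the whole sequence. Thus $s$ comes from at most $2^{rk+|e|}$ sequences. For fixed
$Y$ we have $|s|=O(k)$, and~\eqref{eq:subexp} gives
\[
    \big(\omega(Y)\,\omega(xy)\big)^k\,\omega(e)\le2^{rk+|e|}\exp(o(k)).
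\]
Taking $k$-th roots and letting $k\to\infty$, we obtain
$\omega(Y)\le2^r/\omega(xy)$.
\end{proof}

\begin{lemma}
\label{lem:one-sided}
Let $\cC$ be a linear component with at most one marked side. If $B_\cC$ is thin
and $\gamma(Q_A)<\gamma$ for all $A\in\cC$, then $L_A$ is thin for all $A\in\cC$.
\end{lemma}

\begin{proof}
By~\eqref{eq:reduction}, we need to show that $\cP$ is thin.

Suppose first that no side is marked. Then all pumps are silent. A word of length
$n$ in $Q_A$ comes from at most $n+1$ pumps, so $\cP_{AA}(z,1)$ converges for some
$z>\rho$. Multiplication by a fixed element of $\cP_{A'A}$ injects $\cP_{AA'}$
into $\cP_{AA}$. It adds a constant to the length and multiplies the weight by a
constant. Hence $\cP_{AA'}(z,1)$ converges too, and $\cP$ is thin.

Suppose now that exactly one side is marked. We may assume that it is the left
one. Indeed, reversing the rules and the words of $F$ exchanges the two sides. It
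changes the number of occurrences by a factor of at most $\lambda$, which does not
affect thinness. We then have $Q_A=\{v: A\der Av\}$.

Let $\cR$ be the set of pairs in $\cP$ whose left word is empty. In a walk
producing such a pair, cut at the last visit to the initial variable, take the
next step, and repeat. This writes the pair as a product of at most $|\cC|$
silent pumps and at most $|\cC|$ steps. Therefore $\cR$ is thin.

Choose $z_0>\rho$ and $t_0\in(0,1]$ such that $R=\cR(z_0,t_0)$ and
$T=\cT(z_0,t_0)$ are finite. Note that $R\ge1$. We apply
Lemma~\ref{lem:cutting} with $\ell(u,v)=|u|$. An element of $\cP_m$ is a product
of $j\le m$ steps with non-empty left words, separated and surrounded by $j+1$
elements of $\cR$. So
\[
    \cP_m(z_0,t_0)\le\sum_{j=0}^mR^{j+1}T^j\le D^{m+1},
    \qquad\text{where }D=R(1+T).
\]
Put $q=\rho/z_0$, and choose an integer $h\ge1$ with $q^hD\le\frac12$. Then
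\[
    \sum_{n\ge h(m+1)}w(m,n)\le q^{h(m+1)}\,\cP_m(z_0,t_0)\le2^{-m-1}.
\]
There are $h(m+1)$ other values of $n$, and therefore
\[
    \frac{\cP_m(\rho,0)}{m+1}=\frac1{m+1}\sum_{n\ge0}w(m,n)
    \le h\,\sup_nw(m,n)+2^{-m-1}.
\]
By Lemma~\ref{lem:kraft}, the right-hand side is summable over $m$. This is
condition~\eqref{eq:harmonic}, so $\cP$ is thin.
\end{proof}

\section{Proofs of the theorems}
\label{app:proofs}

\subsection{Arbitrary grammars.}
It remains to see how branching components are marked.

\begin{lemma}
\label{lem:branching}
Let $A$ belong to a branching component. If some word of $L_A$ has an occurrence,
then both sides of $A$ are marked. Otherwise no side is marked, and
$\gamma(L_A)\le\gamma(Q_A)$.
\end{lemma}

\begin{proof}
There is a derivation $A\der x_1Ax_2Ax_3$. For every $w\in L_A$, the pairs
$(x_1wx_2,x_3)$ and $(x_1,x_2wx_3)$ are pumps of $A$, which gives the first claim.
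Both words of a pump of $A$ are factors of a word of $L_A$. So, if no word of
$L_A$ has an occurrence, no side is marked and all pumps are silent. In that case
$x_1L_Ax_2x_3\subseteq Q_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a variable $A$, a derivation $S\der xAy$ and a word $e\in L_A$. For each word
of $Q_A$, choose a silent pump $(u,v)$ producing it, and form the word
$xuevy\in L$. On words of length $n$ this map is at most $(n+1)$-to-one. It adds a
constant to the length and multiplies the weight by a constant. Neither $u$ nor
$v$ has an occurrence, since each of them is empty or lies on an unmarked side.
Consequently,
\[
    \gamma(Q_A)\le\gamma\big(\{w\in L:|w|_F\le|xey|+2\lambda\}\big)\le\gamma .
\]
This shows that (3) implies (2). Next, (2) implies (1), because all but finitely
many words of $L$ with at most $C$ occurrences belong to $L^{F,\delta}$.

Suppose finally that (3) fails. By the last display, $\gamma(Q_A)<\gamma$ for
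every $A$. We prove that every $L_A$ is thin by induction over the components,
treating a component $\cC$ after all the others reachable from it. The induction
hypothesis says that $B_\cC$ is thin.

If both sides of $\cC$ are marked, Lemma~\ref{lem:two-sided} applies. If not, and
$\cC$ is linear, Lemma~\ref{lem:one-sided} applies. In the remaining case $\cC$ is
branching and is not marked on both sides. Lemma~\ref{lem:branching} then gives
$\gamma(L_A)\le\gamma(Q_A)<\gamma$ for all $A\in\cC$, so these languages are thin
as well.

In particular $L=L_S$ is thin. By Proposition~\ref{prop:thin}, $F$ is essential,
and (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergent}]
We run the same induction, so we may assume that $B_\cC$ is thin. A branching
component is marked on both sides by Lemma~\ref{lem:branching}, and
Lemma~\ref{lem:two-sided} applies.

For a linear component we use Lemma~\ref{lem:cutting} with $\ell(u,v)=|u|+|v|$.
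The set $\cT$ is thin and the sets $\cP_m$ are finite. Given $A,A'\in\cC$, fix
$S\der xAy$ and $e\in L_{A'}$. The map $(u,v)\mapsto xuevy$ sends the pairs of
length $m$ in $\cP_{AA'}$ to words of length $m+|xey|$ in $L$, and it is at most
$(m+1)$-to-one. So $\cP_{AA'}$ contributes at most $L(\rho,1)/\omega(xey)<\infty$
to the sum~\eqref{eq:harmonic}. Hence $\cP$ is thin, and~\eqref{eq:reduction}
completes the induction.
\end{proof}

\subsection{Ergodic grammars.}
For the quantitative bound we need a standard pruning argument.

\begin{lemma}
\label{lem:completion}
There is a constant $C$ such that every non-empty factor $f$ of a word of $L$ is a
factor of a word of $L$ of length at most $C|f|$.
\end{lemma}

\begin{proof}
Among the derivation trees of shortest words of $L$ containing $f$, take one with
the fewest nodes. Colour the leaves of one copy of $f$ and all their ancestors.
Fewer than $|f|$ nodes have two or more coloured children. The other coloured
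internal nodes form at most $2|f|$ paths.

No variable is repeated along such a path. Otherwise we could contract the part
between the repetitions, deleting only uncoloured leaves. So there are at most
$(2|V|+1)|f|$ coloured internal nodes, each with at most $K$ children.

The yield of an uncoloured child, if non-empty, lies entirely to the left or to
the right of the chosen copy of $f$. By minimality it is a shortest word derivable
from the label of that child, and so it has bounded length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Let $F=\{f\}$. The grammar is ergodic and non-linear, so for every variable $A$ we
can fix a derivation
\[
    A\der x_1\,S\,x_2\,A\,x_3\,S\,x_4
\]
independently of $f$. Substitute the word given by Lemma~\ref{lem:completion} for
the first and the last variable. We obtain pumps containing $f$ on both sides, and
we can take $\Lambda=C'|f|$ with $C'$ independent of $f$.

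Here $B_\cC=\Sigma$, so $N(w)=|w|$. By~\eqref{eq:forks}, every word of length
$n\ge2$ has at least $n/(2K)$ forks. Lemma~\ref{lem:insertion} with $\eta=1/(2K)$
gives
\[
    \gamma(L^{f,\delta_0})\le2^{-\delta_0}\gamma,
    \qquad\text{where }\delta_0=\frac{H^{-C'|f|}}{2K}.
\]
Put $c=H^{-C'}/(2K)$. Then $\delta=c^{|f|}\le\delta_0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
All variables have the same marked sides. If both are marked, then $Q_A=\{\eps\}$
for every $A$, and Theorem~\ref{thm:main} gives (1).

If exactly one side is marked, the silent pumps of $A$ are read along the closed
walks at $A$ in the finite graph formed by the rules which are empty on that side.
So $Q_A$ is regular, and (2) is again Theorem~\ref{thm:main}. If in addition no
pump has exactly one empty side, then $Q_A=\{\eps\}$ and $F$ is essential.

Finally, suppose that no side is marked. Every word of $L$ has the form $uev$,
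where $(u,v)\in\cP$ and $e$ belongs to the finite set $E$. The pair $(u,v)$ extends
to a pump, so it has no occurrences. Hence $|uev|_F\le|e|+\lambda$ is bounded,
which proves (3). The last assertion of the theorem follows from the three cases.
\end{proof}

\end{document}
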